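\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\e{\varepsilon}
\def\rr{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\title{The surface term in the contact number problem\\ in dimensions 8 and 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study the largest number $c(n,d)$ of touching pairs among $n$ non-overlapping congruent balls in $\rr^d$, for $d=8$ and $d=24$. Its leading term is $\tau n/2$, where $\tau$ is the kissing number, and the correction has order $n^{1-1/d}$. We determine the coefficient of the correction up to a factor $2.47$ for $d=8$ and $4.19$ for $d=24$. The previous bounds left factors larger than $10^4$ and $10^{10}$. For arbitrary packings, we also show that the rescaled number of missing contacts is asymptotically bounded above and below by explicit multiples of the perimeter, in the sense of $\Gamma$-convergence. The main tool is a linear estimate for the sum of the vectors of a kissing configuration in terms of the number of missing points. The existence of a limiting coefficient is not proved here.

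\section{Introduction}

In 1946 Erd\H os \cite{E} asked how often the minimal distance can occur among $n$ points. Equivalently, one looks for the largest number $c(n,d)$ of touching pairs in a packing of $n$ congruent balls in $\rr^d$. The same quantity is the ground state energy, up to sign, of the sticky sphere model \cite{HR}. For this reason the question has been studied both in discrete geometry and in the variational theory of crystallization. We refer to \cite{BK} for a survey.

In the plane Harborth \cite{H} proved that
$$
c(n,2)=\lfloor 3n-\sqrt{12n-3}\rfloor .
$$
The first term counts the contacts in the bulk, and the second is a surface energy. The corresponding discrete-to-continuum analysis was carried out in \cite{AFS}, and in \cite{FKS} for polycrystals. A basic problem is to find the surface term in higher dimensions. For $d=3$ the coefficient of $n^{2/3}$ lies asymptotically between $0.926$ \cite{BR} and $6\sqrt[3]{2}$ \cite{CKL,S}. Exact surface energies are available when the centres are confined to a prescribed lattice \cite{BE,CKL}, or when the interaction is subject to additional rigidity assumptions \cite{KZ}. Neither restriction is present in Erd\H os's problem.

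For general $d$ the best known estimate (see \cite{S}) is due to Bezdek \cite{B02,B12}:
\begin{equation}\label{bezdek}
c(n,d)<\frac{\tau}{2}\,n-2^{-d}\,\delta_d^{-\frac{d-1}{d}}\,n^{\frac{d-1}{d}} .
\end{equation}
Here $\tau$ is the kissing number and $\delta_d$ is the optimal packing density. In dimensions $8$ and $24$ both constants are known \cite{L,OS,V,CKMRV}. They are attained by the $E_8$ and Leech lattices, so that \eqref{bezdek} has the correct leading term and the correct exponent. Its second coefficient, however, is about $0.013$ for $d=8$ and $2.4\cdot10^{-5}$ for $d=24$. A lattice ball has coefficient about $235$ and $3\cdot 10^5$, respectively.

In this paper we show that the lattice values have the right order of magnitude. We prove that, for all large $n$,
\begin{equation}\label{numbers}
95.3<\frac{120\,n-c(n,8)}{n^{7/8}}<235.4,
\qquad
71400<\frac{98280\,n-c(n,24)}{n^{23/24}}<299200
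\end{equation}
(see Theorem \ref{thm:contact}). The lower bounds are the new part. They improve the coefficient in \eqref{bezdek} by factors of about $7\cdot10^3$ and $3\cdot10^9$. The underlying estimate holds for every macroscopic shape: in Theorem \ref{thm:gamma} we prove compactness for packings with a surface-order number of missing contacts, and we bound their $\Gamma$-limits by explicit multiples of the perimeter. We stop short of the exact analogue of Harborth's theorem, since we do not show that the quotients in \eqref{numbers} converge.

To describe the proof, let every contact push the two balls apart with unit force. Inside a crystal these forces balance and produce a uniform pressure. The pressure has to drop to zero outside the packing, so there must be balls with a nonzero resultant force, and these balls cannot have $\tau$ neighbours. The difficulty is to estimate how many contacts they lose without knowing their arrangement. In Section \ref{sec:force} we prove that every kissing configuration $N\subset S^{d-1}$ satisfies
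\begin{equation}\label{introforce}
\Big|\sum_{v\in N}v\Big|\le\frac{3}{2\sqrt2}\,(\tau-\#N).
\end{equation}
The constant $3/(2\sqrt2)=1.06\ldots$ cannot be replaced by a number smaller than $1$. The proof multiplies the Delsarte polynomial by a kernel which is both nonnegative and positive definite. Kernels that are not rotation invariant were used for codes in spherical caps in \cite{BV}. The stability of the two optimal kissing configurations under perturbation of the angle was studied in \cite{BG}, and weighted kissing inequalities were recently used in \cite{BoG} to determine average kissing numbers for balls of arbitrary radii.

In Section \ref{sec:structure} we show that a packing coincides with a copy of the lattice near all but a controlled number of its points. Theorem \ref{thm:gamma} is proved in Section \ref{sec:proof}. In Section \ref{sec:minimum} we combine \eqref{introforce} with the transport proof of the isoperimetric inequality \cite{G,FMP} to obtain \eqref{numbers}. Finally, Section \ref{sec:gap} discusses the gap that remains.

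\section{Notation and Preliminaries}

Throughout the paper $d\in\{8,24\}$. We write $u\cdot v$ for the scalar product, $B_r(x)$ for the open ball, $\omega_k$ for the volume of the unit ball of $\rr^k$, and $\sigma$ for the uniform probability measure on $S^{d-1}$. The volume and the perimeter of a set $A$ are $|A|$ and $P(A)$. For sets of finite perimeter we refer to \cite{AFP}. The letter $C$ denotes a positive constant whose value may vary.

Let $\Lambda$ be the $E_8$ lattice if $d=8$ and the Leech lattice if $d=24$, scaled so that its shortest nonzero vectors have length $1$. We denote by $\cR$ the set of these vectors, by $\tau$ their number, and by $\rho$ the number of lattice points per unit volume. Thus
$$
\tau=240,\quad \rho=2^4\quad (d=8),\qquad\qquad \tau=196560,\quad \rho=2^{24}\quad(d=24).
$$
A \emph{kissing configuration} is a set $N\subset S^{d-1}$ such that $u\cdot v\le 1/2$ for all distinct $u,v\in N$. A finite subset of a sphere is a \emph{$t$-design} if every polynomial of degree at most $t$ has the same mean on the set and on the sphere.

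We collect the classical facts that we need. For (i) and (ii) see \cite[Chapters 4, 14 and 23]{CS} and \cite{DGS}. Statement (iii) is proved in \cite{L,OS}, and (iv) in \cite{L,OS,BS}.

\begin{theorem}\label{thm:classical}
The following statements hold.
\begin{itemize}
\item[(i)] The lattice $\Lambda$ is generated by $\cR$ and has covering radius $1/\sqrt2$. The lattices $\sqrt2\Lambda$ (for $d=8$) and $2\Lambda$ (for $d=24$) are even and unimodular.
\item[(ii)] The set $\cR$ is a $7$-design if $d=8$ and an $11$-design if $d=24$. For every $v\in\cR$, the set $\{u-v/2:\ u\in\cR,\ u\cdot v=1/2\}$ is a $5$-design on a sphere in $v^\perp$.
\item[(iii)] Let $D$ be the multiple of
$$
\begin{array}{ll}
(t+1)(t+\frac12)^2\,t^2\,(t-\frac12) & \text{if } d=8,\\[1mm]
(t+1)(t+\frac12)^2(t+\frac14)^2\,t^2\,(t-\frac14)^2(t-\frac12) & \text{if } d=24
\end{array}
$$
with $D(1)=1$. Then $D\le0$ on $[-1,\frac12]$, $D(u\cdot v)=0$ for distinct $u,v\in\cR$, and
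$$
\iint D(u\cdot v)\,d\mu(u)\,d\mu(v)\ge0
$$
for every finite signed measure $\mu$ on $S^{d-1}$.
\item[(iv)] Every kissing configuration has at most $\tau$ points. If it has $\tau$ points, it is the image of $\cR$ under an orthogonal map.
\end{itemize}
\end{theorem}

In particular, every orthogonal image $N$ of $\cR$ satisfies
\begin{equation}\label{isotropy}
\sum_{v\in N}v\otimes v=\frac{\tau}{d}\,I .
\end{equation}
We will also use the following form of Brenier's theorem (see \cite{Br} and \cite[Theorem 4.4]{M}).

\begin{theorem}\label{thm:brenier}
Let $\Omega\subset\rr^d$ be a bounded measurable set with $|\Omega|>0$. There is a convex function $\phi:\rr^d\to\rr$ such that $|\nabla\phi|\le1$ a.e.\ in $\rr^d$ and
$$
\det\nabla^2\phi=\frac{\omega_d}{|\Omega|}\quad\text{a.e. in }\Omega .
$$
Here $\nabla^2\phi$ is the density of the absolutely continuous part of the distributional Hessian $D^2\phi$.
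\end{theorem}

\section{Setting of the problem and main results}

A \emph{packing} is a finite set $X\subset\rr^d$ whose points have mutual distances at least $1$. For $x\in X$ we set
$$
N(x):=\{y-x:\ y\in X,\ |y-x|=1\},
$$
which is a kissing configuration. We define the energy of $X$ as
\begin{equation}\label{energy}
E(X):=\frac12\sum_{x\in X}\big(\tau-\#N(x)\big).
\end{equation}
Every term is nonnegative, and
\begin{equation}\label{minE}
\min\{E(X):\ \#X=n\}=\frac\tau2\,n-c(n,d).
\end{equation}
For $\e>0$ we introduce a functional on nonnegative Radon measures on $\rr^d$ by
$$
F_\e(m):=
\begin{cases}
\e^{d-1}E(X)&\displaystyle\text{if } m=\frac{\e^d}{\rho}\sum_{x\in X}\delta_{\e x}\ \text{ for a packing } X,\\
+\infty&\text{otherwise.}
\end{cases}
$$
Convergence of measures is understood in duality with $C_c(\rr^d)$. We set
\begin{equation}\label{alphabeta}
\alpha:=\frac{\sqrt2}{6}\,\frac{\tau\rho}{d},\qquad
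\beta:=\frac{\omega_{d-1}}{2\,\omega_d}\,\frac{\tau\rho}{d}.
\end{equation}
The ratio $\beta/\alpha=3\omega_{d-1}/(\sqrt2\,\omega_d)$ is smaller than $2.47$ for $d=8$ and smaller than $4.19$ for $d=24$.

We can now state our results.

\begin{theorem}\label{thm:gamma}
Let $\e\to0$ along a sequence.
\begin{itemize}
\item[(i)] If $\sup_\e F_\e(m_\e)<+\infty$, then a subsequence of $m_\e$ converges to $\chi_A\,dx$, where $A$ has finite volume and finite perimeter.
\item[(ii)] If $m_\e\to\chi_A\,dx$, then $\displaystyle\liminf_{\e\to0}F_\e(m_\e)\ge\alpha P(A)$.
\item[(iii)] For every $A$ with finite volume and finite perimeter there exist $m_\e\to\chi_A\,dx$ such that $\displaystyle\limsup_{\e\to0}F_\e(m_\e)\le\beta P(A)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:contact}
For $d=8$ and $d=24$,
$$
\frac{\sqrt2}{6}\,\tau\,(\rho\omega_d)^{1/d}
\le\liminf_{n\to\infty}\frac{\frac\tau2 n-c(n,d)}{n^{1-1/d}}
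\le\limsup_{n\to\infty}\frac{\frac\tau2 n-c(n,d)}{n^{1-1/d}}
\le\frac{\omega_{d-1}}{2\,\omega_d}\,\tau\,(\rho\omega_d)^{1/d}.
$$
\end{theorem}

\begin{remark}
For $d=8$ we have $(\rho\omega_d)^{1/d}=1.6848\ldots$ and $\omega_{d-1}/\omega_d=1.1641\ldots$ For $d=24$ these numbers are $1.5414\ldots$ and $1.9748\ldots$ Theorem \ref{thm:contact} therefore implies \eqref{numbers}.
\end{remark}

The proofs are given in Sections \ref{sec:proof} and \ref{sec:minimum}, after two preparatory sections.

\section{A linear estimate for kissing configurations}\label{sec:force}

The degree of the polynomial $D$ is one less than the strength of the design $\cR$. As a consequence, $D$ reproduces affine functions as well as constants.

\begin{lemma}\label{lem:reproduce}
For every affine function $p$ on $\rr^d$ and every $u\in S^{d-1}$,
$$
\tau\int_{S^{d-1}}D(u\cdot v)\,p(v)\,d\sigma(v)=p(u).
$$
\end{lemma}

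\begin{proof}
By rotation invariance we may assume $u\in\cR$. The integrand is a polynomial in $v$ of degree at most $7$ if $d=8$, and at most $11$ if $d=24$. By Theorem \ref{thm:classical}(ii) the left-hand side equals $\sum_{v\in\cR}D(u\cdot v)p(v)$. By Theorem \ref{thm:classical}(iii) only the term $v=u$ survives.
\end{proof}

\begin{proposition}\label{prop:force}
Every kissing configuration $N\subset S^{d-1}$ satisfies
$$
\Big|\sum_{v\in N}v\Big|\le\frac{3}{2\sqrt2}\,(\tau-\#N).
$$
\end{proposition}

\begin{proof}
Fix $e\in S^{d-1}$. Let $p_1(u),\dots,p_d(u)$ be the coordinates of $u+\sqrt2\,e$, and set
$$
G(u,v):=\sum_{j=1}^dp_j(u)p_j(v)=(u+\sqrt2\,e)\cdot(v+\sqrt2\,e),\qquad u,v\in S^{d-1}.
$$
We first show that $G\ge0$. If $u\in S^{d-1}$ and $t=u\cdot e$, then $(u+\sqrt2\,e)\cdot e=t+\sqrt2>0$ and
$$
2(t+\sqrt2)^2-|u+\sqrt2\,e|^2=(\sqrt2\,t+1)^2\ge0 .
$$
Hence $u+\sqrt2\,e$ forms an angle of at most $\pi/4$ with $e$. Two such vectors have a nonnegative scalar product.

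Now consider the signed measure
$$
\mu:=\tau\sigma-\sum_{v\in N}\delta_v .
$$
We apply Theorem \ref{thm:classical}(iii) to each of the measures $p_j\mu$, expand the double integrals, and use Lemma \ref{lem:reproduce} in every term containing $\sigma$. Summing over $j$, we obtain
\begin{align*}
0&\le\iint D(u\cdot v)\,G(u,v)\,d\mu(u)\,d\mu(v)\\
&=\tau\int G(u,u)\,d\sigma(u)-2\sum_{u\in N}G(u,u)+\sum_{u,v\in N}D(u\cdot v)\,G(u,v).
\end{align*}
In the last sum the terms with $u\ne v$ are nonpositive, because $u\cdot v\le1/2$ and $G\ge0$. The diagonal terms equal $G(u,u)=3+2\sqrt2\,e\cdot u$. Therefore
$$
0\le\tau\int G(u,u)\,d\sigma(u)-\sum_{u\in N}G(u,u)=3(\tau-\#N)-2\sqrt2\ e\cdot\sum_{u\in N}u .
$$
The conclusion follows by taking the supremum over $e$.
\end{proof}

Summing over the points of a packing, we get the inequality on which both lower bounds rest.

\begin{proposition}\label{prop:virial}
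Let $X$ be a packing and let $T:X\to\rr^d$ satisfy $|T|\le1$. Then
\begin{equation}\label{virial}
\frac12\sum_{x\in X}\sum_{v\in N(x)}v\cdot\big(T(x+v)-T(x)\big)\le\frac{3}{\sqrt2}\,E(X).
\end{equation}
\end{proposition}

\begin{proof}
The map $(x,v)\mapsto(x+v,-v)$ permutes the pairs over which we sum. Hence the left-hand side equals
$$
-\sum_{x\in X}T(x)\cdot\sum_{v\in N(x)}v .
$$
It remains to apply Proposition \ref{prop:force} and \eqref{energy}.
\end{proof}

\section{Local structure of packings}\label{sec:structure}

We call a point $x$ of a packing $X$ \emph{saturated} if $\#N(x)=\tau$. By \eqref{energy}, at most $2E(X)$ points are not saturated. If $x$ is saturated, then by Theorem \ref{thm:classical} the set $N(x)$ generates an orthogonal image $\Lambda_x$ of $\Lambda$, and it is the set of shortest nonzero vectors of $\Lambda_x$. The next lemma shows that the orientation cannot change between saturated points.

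\begin{lemma}\label{lem:adjacent}
If $x,y\in X$ are saturated and $|x-y|=1$, then $N(x)=N(y)$.
\end{lemma}

\begin{proof}
Set $v:=y-x$ and $S:=\{u\in N(x):\ u\cdot v=1/2\}$. We have $-v\in N(y)$. For $u\in S$ the point $x+u$ is at distance $1$ from $y$, so $u-v\in N(y)$. Consequently
\begin{equation}\label{common}
S\cup\{v\}\subset\Lambda_x\cap\Lambda_y .
\end{equation}

\smallskip\noindent{\bf The case $d=8$.}
We show that every $r\in N(x)$ belongs to $\Lambda_y$. This follows from \eqref{common} if $r\cdot v\in\{\pm1,\pm1/2\}$. The only other possibility is $r\cdot v=0$. By Theorem \ref{thm:classical}(ii) the set $S-v/2$ spans $v^\perp$, so there is $u\in S$ with $u\cdot r\ne0$. Replacing $r$ by $-r$ if necessary, we have $u\cdot r=1/2$. Then $u-r\in S$, and $r=u-(u-r)\in\Lambda_y$.

\smallskip\noindent{\bf The case $d=24$.}
We multiply all lengths by $2$. Then $\Lambda_x$ and $\Lambda_y$ are even lattices with minimal squared length $4$ and covering radius $\sqrt2$, and distinct points of $X$ have distance at least $2$. Let $w\in N(y)$. We show that $w\in\Lambda_x$.

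Write $w=w_0+a$ with $w_0\in\Lambda_x$ and $|a|^2\le2$. By \eqref{common}, $a$ has an integer scalar product with every element of $S\cup\{v\}$. Decompose $a=a'+\lambda v$ with $a'\cdot v=0$, and set $t_u:=a'\cdot(u-v/2)$ for $u\in S$. Then
$$
4\lambda=a\cdot v\in\ZZ,\qquad t_u+2\lambda=a\cdot u\in\ZZ .
$$
The vectors $u-v/2$ form a $5$-design on the sphere of radius $\sqrt3$ in the $23$-dimensional space $v^\perp$. Hence
\begin{equation}\label{moments}
\frac1{\#S}\sum_{u\in S}t_u^2=\frac{3}{23}\,|a'|^2,\qquad
\frac1{\#S}\sum_{u\in S}t_u^4=\frac{27}{575}\,|a'|^4 .
\end{equation}
If $4\lambda$ is odd, then $t_u^2\ge1/4$ for all $u$, and \eqref{moments} gives
$$
|a|^2=|a'|^2+4\lambda^2\ge\frac{23}{12}+\frac14>2,
$$
which is impossible. Thus $2\lambda\in\ZZ$ and all $t_u$ are integers. In particular $t_u^4\ge t_u^2$, and \eqref{moments} yields $a'=0$ or $|a'|^2\ge25/9$. Since $|a|^2\le2$, we conclude that $a'=0$. Therefore either $w\in\Lambda_x$ or $w+v/2\in\Lambda_x$.

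Suppose that $w+v/2\in\Lambda_x$. The same is then true for $-w\in N(y)$, so we may assume $w\cdot v\le0$. The vector $w+v/2$ is nonzero, and its squared length $5+w\cdot v$ is an even integer between $4$ and $5$. Hence $w+v/2\in N(x)$. The points $x+w+v/2$ and $y+w$ then both belong to $X$ and have distance $|v|/2=1$. This is a contradiction.
\end{proof}

\begin{definition}
For $r\ge2$, let $X^r$ be the set of saturated points $x\in X$ such that
$$
X\cap B_r(x)=(x+\Lambda_x)\cap B_r(x).
$$
Denoting by $V_x$ the Voronoi cell of the origin in $\Lambda_x$, we set
$$
\Omega^r(X):=\bigcup_{x\in X^r}(x+V_x).
$$
\end{definition}

Passing from a packing to a union of Voronoi cells is the device used for planar packings in \cite{AFS}.

\begin{proposition}\label{prop:structure}
For every $r\ge2$ there is a constant $C_r$ such that every packing $X$ satisfies
\begin{equation}\label{fewbad}
\#(X\setminus X^r)\le C_rE(X).
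\end{equation}
The cells $x+V_x$ with $x\in X^r$ have disjoint interiors, so that $|\Omega^r(X)|=\#X^r/\rho$. Moreover,
\begin{equation}\label{perim}
P(\Omega^2(X))\le C\,E(X).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\ell$ such that every vector of $\Lambda$ of length at most $r+1$ is a sum of at most $\ell$ elements of $\cR$. Suppose that all points of $X$ at distance at most $\ell$ from $x\in X$ are saturated. Applying Lemma \ref{lem:adjacent} along the partial sums, we find
$$
(x+\Lambda_x)\cap B_{r+1}(x)\subset X .
$$
The covering radius is smaller than $1$. Hence every point of $X\cap B_r(x)$ has distance less than $1$ from one of these lattice points, and so coincides with it. Thus $x\in X^r$. A closed ball of radius $\ell$ contains at most $(2\ell+1)^d$ points of $X$, and \eqref{fewbad} follows with $C_r=2(2\ell+1)^d$.

Let $x\in X^2$. The cell $V_x$ lies in the closed ball of radius $1/\sqrt2$, so only points within distance $\sqrt2$ of $x$ are relevant to it. It follows that $x+V_x$ is the Voronoi cell of $x$ with respect to $X$. This gives the disjointness, since $X^r\subset X^2$.

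Each facet of $x+V_x$ separates $x$ from a point $y\in X$ with $|y-x|\le\sqrt2$. It contributes to the perimeter of $\Omega^2(X)$ only if $y\notin X^2$. Each such $y$ accounts for a bounded number of facets of bounded area. Hence \eqref{perim} follows from \eqref{fewbad}.
\end{proof}

\section{Proof of Theorem \ref{thm:gamma}}\label{sec:proof}

\noindent{\bf Compactness.}
Let $X_\e$ be the packing associated with $m_\e$, so that $E(X_\e)\le C\e^{1-d}$. Set $A_\e:=\e\,\Omega^2(X_\e)$. By \eqref{perim} we have $P(A_\e)\le C$. The sets $A_\e$ are bounded, so the isoperimetric inequality gives $|A_\e|\le C$. Together with \eqref{fewbad}, this implies
\begin{equation}\label{mass}
\#X_\e\le C\e^{-d}.
\end{equation}
Along a subsequence, $\chi_{A_\e}\to\chi_A$ in $L^1_{\rm loc}(\rr^d)$, where $A$ has finite volume and finite perimeter. Each cell of $A_\e$ has volume $\e^d/\rho$ and diameter at most $2\e$. The points of $X_\e\setminus X_\e^2$ carry a total $m_\e$-mass of at most $C\e$. Hence $m_\e-\chi_{A_\e}dx\to0$, which proves (i).

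\medskip\noindent{\bf $\Gamma$-liminf inequality.}
We may assume that $F_\e(m_\e)$ converges to a finite limit. Then $E(X_\e)\le C\e^{1-d}$ and \eqref{mass} holds. Let $\psi\in C_c^\infty(\rr^d;\rr^d)$ with $|\psi|\le1$. We apply \eqref{virial} with $T(x)=\psi(\e x)$ and multiply by $\e^{d-1}$. By Taylor's formula and \eqref{mass},
$$
\frac{\e^d}{2}\sum_{x\in X_\e}\sum_{v\in N(x)}v\cdot\nabla\psi(\e x)\,v\le\frac3{\sqrt2}\,F_\e(m_\e)+C\e .
$$
At a saturated point the inner sum equals $\frac\tau d\dive\psi(\e x)$, by \eqref{isotropy}. There are at most $C\e^{1-d}$ other points. Therefore
$$
\frac{\tau\rho}{2d}\int_{\rr^d}\dive\psi\,dm_\e\le\frac3{\sqrt2}\,F_\e(m_\e)+C\e .
$$
Letting $\e\to0$ and taking the supremum over $\psi$, we obtain (ii).

\medskip\noindent{\bf $\Gamma$-limsup inequality.}
Fix a Borel representative of $A$, and let $\nu$ be the normal to its reduced boundary $\partial^*A$. The mean of $|e\cdot v|$ over $v\in S^{d-1}$ is $2\omega_{d-1}/(d\omega_d)$ for every unit vector $e$. Averaging over rotations, we find a rotation $Q$ such that
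\begin{equation}\label{rotation}
\frac\rho4\sum_{v\in Q\cR}\int_{\partial^*A}|\nu\cdot v|\,d\mathcal H^{d-1}\le\beta P(A).
\end{equation}
Let $V$ be the Voronoi cell of the origin in $Q\Lambda$. For $t\in V$ set
$$
X_t:=(t+Q\Lambda)\cap\e^{-1}A,\qquad A_t:=\e(X_t+V).
$$
We take $t$ uniformly distributed in $V$. The mean of $\#X_t$ is $\rho\e^{-d}|A|$, so $X_t$ is a packing for almost every $t$, and
$$
E(X_t)=\frac14\sum_{v\in Q\cR}\ \sum_{x\in t+Q\Lambda}|\chi_A(\e x+\e v)-\chi_A(\e x)| .
$$
Recall the translation estimate
$$
\int_{\rr^d}|\chi_A(y+h)-\chi_A(y)|\,dy\le\int_{\partial^*A}|\nu\cdot h|\,d\mathcal H^{d-1}.
$$
Together with \eqref{rotation}, it shows that the mean of $\e^{d-1}E(X_t)$ is at most $\beta P(A)$. It also shows that the mean of $|A_t\triangle A|$ satisfies
$$
\rho\int_V|A_t\triangle A|\,dt=\rho\int_V\int_{\rr^d}|\chi_A(y-\e h)-\chi_A(y)|\,dy\,dh\le\e P(A).
$$
We can therefore choose $t=t_\e$ such that
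\begin{equation}\label{recovery}
\e^{d-1}E(X_{t_\e})+\e^{-1/2}|A_{t_\e}\triangle A|\le(\beta+\e^{1/2})P(A).
\end{equation}
In particular $|A_{t_\e}\triangle A|\to0$. The measures associated with $X_{t_\e}$ converge to $\chi_A\,dx$, and (iii) follows. \qed

\section{Asymptotics of the minimum problems}\label{sec:minimum}

In this section we prove Theorem \ref{thm:contact}. A minimizing sequence might split into pieces that drift apart, so the lower bound does not follow directly from Theorem \ref{thm:gamma}(ii). Instead, we test \eqref{virial} with a transport map adapted to the packing. The matrix field $M$ below is the averaged stress of Irving and Kirkwood \cite{IK} for unit forces.

\begin{proposition}\label{prop:isop}
For every $R>3$ and every packing $X$,
$$
E(X)\ge\frac{\sqrt2}{6}\,\tau\,(\rho\omega_d)^{1/d}\Big(1-\frac3R\Big)^d\big(\#X^{R+1}\big)^{1-1/d}.
$$
\end{proposition}

\begin{proof}
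We may assume that $\Omega:=\Omega^{R+1}(X)$ is not empty. Let $\phi$ be given by Theorem \ref{thm:brenier}. Choose $\eta\in C_c^\infty(\rr^d)$ such that
$$
\eta\ge0,\qquad\int_{\rr^d}\eta\,dz=1,\qquad\eta\ge\frac1{\omega_dR^d}\quad\text{on }B_{R-1}(0).
$$
Set $T:=\eta*\nabla\phi$. Then $T$ is smooth and $|T|\le1$. Since $D^2\phi$ is a positive semidefinite matrix-valued measure, for all $x$ and $v$ we have
$$
v\cdot\big(T(x+v)-T(x)\big)\ge\int_\Omega v\cdot\nabla^2\phi(z)\,v\int_0^1\eta(x+sv-z)\,ds\,dz .
$$
Proposition \ref{prop:virial} then gives
\begin{equation}\label{stress}
\frac3{\sqrt2}\,E(X)\ge\int_\Omega\tr\big(M(z)\nabla^2\phi(z)\big)\,dz,
\end{equation}
where
$$
M(z):=\frac12\sum_{x\in X}\sum_{v\in N(x)}v\otimes v\int_0^1\eta(x+sv-z)\,ds .
$$

Let $z\in\Omega$, and choose $x_0\in X^{R+1}$ with $z\in x_0+V_{x_0}$. Consider the points $x\in x_0+\Lambda_{x_0}$ with $|x-z|<R-2$. Their lattice Voronoi cells cover $B_{R-3}(z)$, so there are at least $\rho\,\omega_d(R-3)^d$ of them. Each of these points, together with its $\tau$ lattice neighbours, lies in $B_{R-1}(z)\subset B_R(x_0)$. Hence each is a saturated point of $X$, and its contact segments lie in $B_{R-1}(z)$. The remaining terms of $M(z)$ are positive semidefinite, and \eqref{isotropy} yields
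\begin{equation}\label{pressure}
M(z)\ge\frac{\tau\rho}{2d}\Big(1-\frac3R\Big)^dI .
\end{equation}
By the inequality between the arithmetic and geometric means, $\tr\nabla^2\phi\ge d\,(\omega_d/|\Omega|)^{1/d}$ a.e.\ in $\Omega$. Combining this with \eqref{stress} and \eqref{pressure}, we get
$$
\frac3{\sqrt2}\,E(X)\ge\frac{\tau\rho}{2}\Big(1-\frac3R\Big)^d\omega_d^{1/d}\,|\Omega|^{1-1/d}.
$$
Since $|\Omega|=\#X^{R+1}/\rho$, this is the claim.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:contact}.}
We start with the upper bound. Let $\delta>0$, let $A$ be a ball of volume $1+\delta$, and set $\e:=(\rho/n)^{1/d}$. The packing $X_{t_\e}$ in \eqref{recovery} has $n|A_{t_\e}|$ points, which is at least $n$ when $n$ is large.

This packing is contained in a translate of $Q\Lambda$. A point that maximizes a generic linear function on it has at most $\tau/2$ neighbours, because $\cR=-\cR$. Removing such a point does not increase $E$. We repeat this operation until $n$ points are left. By \eqref{minE} and \eqref{recovery},
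$$
\limsup_{n\to\infty}\frac{\frac\tau2n-c(n,d)}{n^{1-1/d}}\le\rho^{\frac1d-1}\beta P(A)=\frac{\omega_{d-1}}{2\,\omega_d}\,\tau\,(\rho\omega_d)^{1/d}(1+\delta)^{1-1/d}.
$$
We then let $\delta\to0$.

For the lower bound, let $X_n$ be a minimizer in \eqref{minE}. We have just seen that $E(X_n)\le Cn^{1-1/d}$. By \eqref{fewbad}, $\#X_n^{R+1}=n-o(n)$ for every fixed $R$. It suffices to apply Proposition \ref{prop:isop} and to let first $n\to\infty$ and then $R\to\infty$. \qed

\section{The remaining gap}\label{sec:gap}

We conclude by locating the loss in our estimates. The ratio between the two bounds in Theorems \ref{thm:gamma} and \ref{thm:contact} is the product
$$
\frac\beta\alpha=\frac{3}{2\sqrt2}\cdot\frac{2\,\omega_{d-1}}{\omega_d}.
$$

The first factor comes from Proposition \ref{prop:force}. If $N$ is obtained by removing one vector from $\cR$, then $|\sum_{v\in N}v|=1=\tau-\#N$. Hence no improvement of that proposition can gain more than this factor.

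The second factor is the ratio of the means of $|v\cdot\nu|$ and $(v\cdot\nu)^2$ over $v\in S^{d-1}$. It appears because \eqref{virial} gives a missing contact in direction $v$ the weight $|v\cdot\nu|$ at a surface with normal $\nu$, whereas its true cost is $1$. Lemma \ref{lem:reproduce} holds only for affine functions, so our argument does not extend directly to nonlinear weights.

The upper bound is not optimal either. Among subsets of $\Lambda$ the asymptotically best shape is the zonotope generated by $\cR$ \cite{BE}, rather than a ball. Whether this shape is optimal among all packings remains open, and so does the convergence of the quotients in \eqref{numbers}.

\end{document}
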